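\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle_z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title{Almost Quadratic Finite Element Approximation of 3D--1D Coupled
Problems and Their Optimal Control without Resolving the Vessels}
\author{Claude}
\date{Autonomous unpublished manuscript}

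\begin{document}
\maketitle

\begin{abstract}
The Poisson equation in a convex polyhedron is coupled, through the walls of a
network of vessels of radius at most $R$, to a diffusion equation on the
network. On meshes of size $h\gg R$ the standard finite element method can have
an error of order $1/|\ln h|$. Reservoir simulators correct this by well
indices, which are local coupling coefficients calibrated on one reference flow.
We prove that linear elements calibrated on the flow with unit vessel pressure
converge with order $h^2$, up to logarithmic factors, for general data. The
estimates hold on arbitrary quasi-uniform meshes, for curved and branched
Lipschitz networks, and uniformly in the wall permeability and in $R\le c_0h$.
The reference flow is needed only to first order. The same rate is obtained for
the optimal control of the coupled system. These results follow from a theorem
on arbitrary inclusions of small capacity density, in which the geometry enters
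only through Wiener's series truncated at the mesh size.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the 3D--1D system
\begin{subequations}\label{eq:system}
\begin{align}
-\Delta u+(u-p\circ\pi)\mu&=f\quad\text{in }\Om,& u&=0\quad\text{on }\partial\Om,\\
-p''+\pi_\#\bigl((p\circ\pi-u)\mu\bigr)&=q\quad\text{on }\gamma,& p&=0\quad\text{on }\gamma_D,
\end{align}
\end{subequations}
together with the optimal control problem
\begin{equation}\label{eq:ocp}
\text{Minimize}\quad\frac12\|u-u_d\|_{L^2(\Om)}^2+\frac\alpha2\|q\|_{L^2(\gamma)}^2
\quad\text{over }q\in Q_{\rm ad},\text{ subject to \eqref{eq:system} with }f=0.
\end{equation}
The domain $\Om\subset\R^3$ is a bounded convex polyhedron, $\gamma\Subset\Om$ is
a finite network of arcs, and $\gamma_D$ is a nonempty set of vertices.
Kirchhoff conditions hold at the other vertices. The measure $\mu\ge0$ describes
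the vessel walls and is supported within distance $R$ of $\gamma$. The map $\pi$
sends wall points to the centerline, and $\pi_\#$ is the push-forward of
measures. The main example is $\mu=\beta(2\pi R)^{-1}\mathcal H^2\llcorner\Sigma$,
where $\Sigma$ is the surface of a tube of radius $R$ and $\beta$ is the
permeability per unit length. In \eqref{eq:ocp} we take $\alpha>0$,
$u_d\in L^\infty(\Om)$, and a nonempty closed convex set
$Q_{\rm ad}\subset L^2(\gamma)$. We write $\ell_h:=1+|\ln h|$.

Leykekhman and Vexler \cite{LV}, motivated by 3D--1D coupling, study the case in
which the flux leaving a $C^{1,1}$ curve is itself the control. They obtain the
rate $h^2\ell_h^2$ for the state in $L^1(\Om)$ and the rate $h^2\ell_h^3$ for the
control, improving on \cite{GWY}. In a coupled problem the flux is unknown. It
depends on the value of $u$ at distance $R$ from a logarithmic singularity, and
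in applications $R$ is much smaller than any affordable mesh size. The standard
method then computes a wrong flux; see Section~\ref{sec:example}.

Systems of this kind, with the trace of $u$ replaced by its cross-sectional
average, were introduced in \cite{DQ,LZ}. The known energy estimates on
quasi-uniform meshes have order at most $1/2$ and concern a fixed tube. Higher
orders have been obtained by refining near the wall \cite{LZ,MKR}. Methods that
remain accurate as the radius tends to zero have been analyzed for small holes in
the plane \cite{CY,CC,ChC}. For straight wells in three dimensions, the
singularity removal method of \cite{GKN} is observed numerically to be robust
with respect to $R/h$. Multiscale methods such as \cite{LLL,MP} treat unresolved
structures by computing new basis functions from many local problems.

The remedy used in practice is simpler. Following Peaceman \cite{Peaceman}, one
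keeps the discrete space and replaces the permeability by a mesh-dependent
\emph{well index}. For general wells and grids, the indices are chosen so that
the scheme reproduces one accurately computed reference flow \cite{WDA,AK}. We
know of no convergence proof for this procedure for curved or branched wells in
three dimensions.

We analyze its finite element version. Let $\nu$ be the flux through the wall
for unit vessel pressure and $f=0$, and let $S_h\nu$ be the piecewise linear
approximation of the Poisson problem with source $\nu$. At a node $z$ with hat
function $\varphi_z$, set
\[
W_z:=\frac{\int\varphi_z\,d\nu}{1-S_h\nu(z)}.
\]
The exchange term is replaced by a sum over the nodes with weights $W_z$, so the
three-dimensional stiffness matrix changes only on its diagonal. For
$R\le c_0h$ we prove
\begin{equation}\label{eq:intro-main}
\|u-u_h\|_{L^1(\Om)}+\|p-p_h\|_{L^2(\gamma)}
\le Ch^2\ell_h^2\Bigl(1+\frac{\ell_h}{\ln(h/R)}\Bigr)^k
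\bigl(\|f\|_{L^\infty(\Om)}+\|q\|_{L^2(\gamma)}\bigr);
\end{equation}
see Theorem~\ref{thm:coupled}. The constants $c_0$, $C$, and $k$ do not depend on
$h$, $R$, or $\mu$. In particular, the permeability may be arbitrarily large and
rough, and the cross-sections may have any shape. The mesh is unrelated to the
network. If $R\le h^{1+\theta}$ for a fixed $\theta>0$, the rate is $h^2\ell_h^2$,
which is the $L^1$ rate of \cite{LV} for a given line source. The rate in
\eqref{eq:intro-main} also holds for the flux tested with Lipschitz functions,
for $u$ at interior points away from the wall, and for the optimal control in
$L^2(\gamma)$; see Theorem~\ref{thm:control} for the latter. An explicit
postprocessing recovers $u$ up to the wall with almost first order in the maximum
norm.

The underlying result, Theorem~\ref{thm:main}, involves no curve. It concerns the
equation $-\Delta u+(u-U)\mu=f$ with a Lipschitz function $U$ and any measure
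$\mu$ whose capacity density $\eps(r)$ is small at the scales between $h$ and a
fixed length $H$. The error is then at most
\[
Ch^2\ell_h^2\exp\Bigl(k\sum_{h\le2^jh\le H}\eps(2^jh)\Bigr)
\]
times the norm of the data. This also covers nonperiodic perforations with
arbitrarily many holes per element.

The proof starts from the observation that the calibrated scheme is an equation
for the ratio of the flux to the reference flux. In this variable it becomes a
Nystr\"om method with singularity subtraction, a classical device for integral
equations \cite{Anselone}. The main step is a Lipschitz estimate for the discrete
ratio, obtained by a Gronwall argument over the dyadic scales
(Theorem~\ref{thm:lipschitz}). It holds even though the flux itself is singular
at endpoints and junctions. Symmetry of the Green's function then gives second
order. The capacity we use is a local version of that of Dal Maso and Mosco
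\cite{DMM}. That one solution determines the measure $\mu$ is an idea of
\cite{DMG}, and precomputed global solutions are used for upscaling in \cite{OZ}.

Three restrictions should be noted. The reference flux must be supplied. It
solves one integral equation on the wall, which involves neither the mesh nor
the data. We show that a residual of order $h$ suffices, but we do not study the
cost of reaching it, and all integrals are taken to be exact. Next, we do not
treat $R>c_0h$; already Peaceman's index is positive only if $R$ is less than
about a fifth of the grid spacing. Finally, the exponent $k$ is not made
explicit.

Section~\ref{sec:geometry} introduces the capacity density, and
Section~\ref{sec:continuous} studies the reference flux. The error analysis
occupies Section~\ref{sec:fem} and is applied to \eqref{eq:ocp} in
Section~\ref{sec:control}. Section~\ref{sec:example} gives a lower bound for the
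uncorrected method. Two capacity estimates are proved in the appendix.

\section{Preliminaries on the geometry}\label{sec:geometry}

Fix a convex open set $\Om_0\Subset\Om$, let $d_0:=\dist(\Om_0,\partial\Om)$, and
define the convex sets
\[
\Om_i:=\{x:\dist(x,\Om_0)<id_0/4\},\qquad i=1,2,3.
\]
We denote by $\|\Psi\|_\Lip$ the sum of the supremum norm and the Lipschitz
constant of $\Psi$. A Lipschitz function on a subset of $\R^3$ is extended to
$\R^3$, whenever needed, without increasing this norm.

An \emph{exchange measure} is a Borel measure $\mu\ge0$ with compact support
$\Sigma\subset\Om_0$ such that $\sup_{x,r}r^{-2}\mu(B_r(x))<\infty$. This
condition ensures that $H^1$ functions have traces in $L^2(\mu)$
\cite[Section~1.4]{Mazya} and that bounded densities have continuous potentials.
The value of the supremum enters none of our estimates. The \emph{capacity
density} of $\mu$ is
\[
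\eps(r):=\sup_{x\in\R^3}\frac{\capa_\mu(x,r)}r,\qquad
\capa_\mu(x,r):=\min_{\phi\in H^1_0(B_{2r}(x))}
\Bigl\{\int|\na\phi|^2\,dy+\int_{B_r(x)}(1-\phi)^2\,d\mu\Bigr\}.
\]
Fix a length $0<H\le d_0/40$. For $h\le H$, put $r_j:=2^jh$, let $J$ be the
largest index with $r_J\le H$, and set
\begin{equation}\label{eq:wiener}
\Lambda_h:=\exp\Bigl(\sum_{j=0}^J\eps(r_j)\Bigr).
\end{equation}

A \emph{network} is a connected union $\gamma\subset\Om_0$ of finitely many
simple rectifiable arcs, called edges, which meet only at their endpoints. We
require that any $x,y\in\gamma$ be joined in $\gamma$ by a path of length at most
$C_\gamma|x-y|$. Write $d_\gamma(x):=\dist(x,\gamma)$. In the coupled problem we
assume that $d_\gamma\le R$ on $\Sigma$ and that $\pi\colon\Sigma\to\gamma$
satisfies
\begin{equation}\label{eq:pi}
|\pi(x)-x|\le C_\pi R,\qquad|\pi(x)-\pi(y)|\le C_\pi|x-y|.
\end{equation}
For a $C^{1,1}$ curve and small $R$, the nearest point projection has these
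properties. For a general network one can take a Lipschitz retraction of a
neighborhood onto $\gamma$, which exists because $\gamma$ is bi-Lipschitz
equivalent to a polygonal graph.

\begin{lemma}[Capacity density of a network]\label{lem:network}
Let $\gamma$ be a network and let $\mu$ be an exchange measure with
$d_\gamma\le R$ on $\Sigma$. If $4R\le h\le H\le\diam\gamma$, then
\[
\eps(r)\le\frac C{\ln(r/R)}\quad\text{for }h\le r\le H,\qquad
\Lambda_h\le C\Bigl(1+\frac{\ell_h}{\ln(h/R)}\Bigr)^C,
\]
where $C$ depends only on $\gamma$.
\end{lemma}

The proof is given in the appendix.

\begin{remark}[Perforations]\label{rem:holes}
Suppose that $\Sigma$ is covered by closed balls of radius $a$ whose centers are
at least $s$ apart, with $a\le C_0s^3$. This includes the critical scaling of
\cite{CM}. At most $C(1+r^3/s^3)$ of the balls meet $B_r(x)$, and each has a
cut-off function of energy $Ca$. Hence $\eps(r)\le C(a/r+C_0r^2)$ for $r\ge4a$.
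If $a/h$ and $C_0H^2$ are small, then all $\eps(r_j)$ are small and
$\Lambda_h\le C$.
\end{remark}

\section{Existence and properties of the reference flux}\label{sec:continuous}

Let $G$ be the Dirichlet Green's function of $\Om$. For a function or measure
$\lambda$, write $S\lambda:=\int G(\cdot,y)\,d\lambda(y)$. We have
$0\le G(x,y)\le(4\pi|x-y|)^{-1}$ in $\Om$, and
\begin{equation}\label{eq:green}
G(x,y)\ge\frac c{|x-y|},\qquad|\na_xG(x,y)|\le\frac C{|x-y|^2}
\qquad\text{for }x,y\in\Om_3.
\end{equation}
The inner product and norm of $L^2(\Om)$ are denoted by $(\cdot,\cdot)$ and
$\|\cdot\|$.

\subsection{The problem with prescribed pressure}

For $F\in L^2(\mu)$, let $\cP F\in H^1_0(\Om)$ be the unique minimizer in
\begin{equation}\label{eq:Nnorm}
|F|_N^2:=\min_{\phi\in H^1_0(\Om)}\Bigl\{\|\na\phi\|^2+\int(F-\phi)^2\,d\mu\Bigr\}.
\end{equation}
It is characterized by $-\Delta\cP F=(F-\cP F)\mu$. The seminorm $|\cdot|_N$
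therefore comes from the symmetric form
\[
N(F,\Psi):=\int(F-\cP F)\Psi\,d\mu
=(\na\cP F,\na\cP\Psi)+\int(F-\cP F)(\Psi-\cP\Psi)\,d\mu.
\]
Truncation of the minimizer shows that $\cP$ preserves nonnegativity and gives
the first of the inequalities
\begin{equation}\label{eq:maxprinciple}
\|\cP F\|_{L^\infty(\Om)}\le\|F\|_{L^\infty(\mu)},\qquad\|\na\cP F\|\le|F|_N.
\end{equation}
Given $f\in L^\infty(\Om)$ and a Lipschitz function $U$, the problem
\begin{equation}\label{eq:prescribed}
u\in H^1_0(\Om),\qquad
(\na u,\na\phi)+\int(u-U)\phi\,d\mu=(f,\phi)\quad\forall\phi\in H^1_0(\Om)
\end{equation}
has the unique solution $u=Sf+\cP(U-Sf)$. Its flux $\sigma:=(U-u)\mu$ satisfies
\begin{equation}\label{eq:flux}
u=S(f+\sigma),\qquad\int\Psi\,d\sigma=N(U-Sf,\Psi)\quad\forall\Psi\in L^2(\mu).
\end{equation}

\subsection{The equilibrium flux}

Set $v_*:=1-\cP1$ and $\nu_*:=v_*\mu$. Thus $\nu_*$ is the flux for $U=1$ and
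$f=0$. The function $v_*=1-S\nu_*$ is continuous and subharmonic, with
$0\le v_*\le1$. Taking a fixed cut-off function in \eqref{eq:Nnorm} gives
\begin{equation}\label{eq:vstar}
\|\na v_*\|^2+\int v_*^2\,d\mu=|1|_N^2\le C.
\end{equation}
Let $m(x,r)$ be the mean of $v_*$ over the sphere $\partial B_r(x)$. It is
nondecreasing in $r$, and by Newton's theorem
\begin{equation}\label{eq:means}
m(x,2r)-m(x,r)=\int_r^{2r}\frac{\nu_*(B_t(x))}{4\pi t^2}\,dt.
\end{equation}
On $\Sigma$ the function $v_*$ can be arbitrarily small. The next lemma, also
proved in the appendix, shows that its means vary slowly at scales of small
capacity density.

\begin{lemma}[Growth of the equilibrium flux]\label{lem:growth}
There are absolute constants $\eps_1>0$ and $C_1$ with the following property. If
$r\le d_0/40$ and $\eps(r)\le\eps_1$, then for all $x,y\in\overline\Om_2$ with
$|x-y|\le r$,
\begin{align}
m(y,r)&\le12\,m(x,r),\label{eq:harnack}\\
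\nu_*(B_{16r}(x))&\le C_1\eps(r)\,r\,m(x,r),\label{eq:growth}\\
m(x,2r)&\le(1+C_1\eps(r))\,m(x,r),\label{eq:doubling}\\
m(x,r)&\ge c\,12^{-\diam(\Om)/r},\label{eq:lower}
\end{align}
where $c>0$ depends only on $\Om$ and $\Om_0$.
\end{lemma}

\subsection{Approximate reference fluxes}

The density of $\nu_*$ solves the integral equation $\vartheta+S(\vartheta\mu)=1$
on $\Sigma$. We allow this equation to be solved inexactly. For $h\le1$, a
\emph{reference flux} is a measure $\nu=\vartheta\mu$ with bounded
$\vartheta\ge0$ whose residual satisfies
\begin{equation}\label{eq:reference}
\xi:=\vartheta+S\nu-1,\qquad\|\xi\|_{L^\infty(\mu)}\le h,\qquad|\xi|_N\le h.
\end{equation}
The choice $\nu=\nu_*$ has $\xi=0$ and is admissible for every $h$.

Put $v:=1-S\nu$. Since $S\nu=\cP(1+\xi)$, we have $v_*-v=\cP\xi$, and
\eqref{eq:maxprinciple} yields
\begin{equation}\label{eq:vclose}
\|v-v_*\|_{L^\infty(\Om)}\le h,\qquad0\le S\nu\le2.
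\end{equation}
By \eqref{eq:green} it follows that, for $x\in\Om_2$ and every ball $B_r$,
\begin{equation}\label{eq:potential}
\int\frac{d\nu(y)}{|x-y|}\le C,\qquad\nu(B_r)\le Cr,\qquad\nu(\Sigma)\le C,\qquad
\|\na v\|^2=\int S\nu\,d\nu\le C.
\end{equation}

\section{Finite element approximation}\label{sec:fem}

We use a shape-regular, quasi-uniform family of conforming tetrahedral meshes of
$\Om$, with largest element diameter $h$. Let $\widetilde V_h$ be the space of
continuous piecewise linear functions, $V_h:=\widetilde V_h\cap H^1_0(\Om)$, and
let $I_h$ be the nodal interpolant. On each element $\tau$,
\begin{equation}\label{eq:product}
|\chi\zeta-I_h(\chi\zeta)|\le Ch^2\,|\na\chi|\,|\na\zeta|
\qquad\text{for }\chi,\zeta\in\widetilde V_h.
\end{equation}
The discrete Green's function $G_h(\cdot,y)\in V_h$ is defined by
$(\na G_h(\cdot,y),\na\chi)=\chi(y)$ for $\chi\in V_h$. It is symmetric, and
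$S_h\lambda:=\int G_h(\cdot,y)\,d\lambda(y)$ is the Galerkin approximation of
$S\lambda$. Convexity of $\Om$ gives $\|Sg\|_{H^2(\Om)}\le C\|g\|$ and the usual
estimates
\begin{equation}\label{eq:nitsche}
\|Sg-S_hg\|\le Ch^2\|g\|,\qquad\|S\lambda-S_h\lambda\|\le Ch\|\na S\lambda\|.
\end{equation}
Throughout, $h$ is assumed to be sufficiently small.

\subsection{Interior estimates for the discrete Green's function}

We need the following result of Schatz and Wahlbin
\cite[Theorem~5.1 and Corollary~5.1]{SW}, scaled to a ball of radius $d$.

\begin{theorem}\label{thm:SW}
There are constants $\kappa\ge2$ and $C$ with the following property. Let
$d\ge\kappa h$ and $B_{2d}(x)\subset\Om$. If $\phi\in W^{2,\infty}(B_d(x))$ and
$\phi_h\in V_h$ satisfy $(\na(\phi-\phi_h),\na\chi)=0$ for all $\chi\in V_h$
supported in $B_d(x)$, then
\[
|(\phi-\phi_h)(x)|\le Ch^2\ln(d/h)\,|\phi|_{W^{2,\infty}(B_d(x))}
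+Cd^{-3/2}\|\phi-\phi_h\|_{L^2(B_d(x))}.
\]
\end{theorem}

Estimates like those of the next lemma go back to \cite{SW}. We derive them by
the duality argument used in \cite[Section~4]{LV}.

\begin{lemma}\label{lem:kernel}
Let $K:=G-G_h$. For distinct $x,y\in\Om_2$ and $r:=|x-y|$,
\begin{gather}
|K(x,y)|\le C\frac{h^2\ln(2+r/h)}{r(r+h)^2}\le\frac{Ch}{r(r+h)},\label{eq:K}\\
|G_h(x,y)|\le\frac C{r+h},\qquad|\na_xG_h(x,y)|\le\frac C{(r+h)^2},\label{eq:Gh}
\end{gather}
where the gradient is taken on any element containing $x$. Moreover, for
$g\in L^\infty(\Om)$,
\begin{equation}\label{eq:Sg}
\frac{\|Sg-S_hg\|_{L^\infty(\Om_2)}}{h^2\ell_h^2}
+\|Sg\|_{W^{1,\infty}(\Om_2)}+\|S_hg\|_{W^{1,\infty}(\Om_2)}\le C\|g\|_{L^\infty(\Om)}.
\end{equation}
\end{lemma}

\begin{proof}
We prove the bounds on function values in the larger set $\Om_3$. The inverse and
Sobolev inequalities give $\|\chi\|_{L^\infty(\Om)}\le Ch^{-1/2}\|\na\chi\|$ on
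$V_h$. Hence $|G_h|\le C/h$.

Let $x\in\Om_3$ and $\kappa h\le d\le d_0/8$. If $g\in L^2(\Om)$ vanishes in
$B_{2d}(x)$, then $Sg$ is harmonic there, so
$|Sg|_{W^{2,\infty}(B_d(x))}\le Cd^{-3/2}\|D^2Sg\|\le Cd^{-3/2}\|g\|$. We estimate
$(K(x,\cdot),g)=(Sg-S_hg)(x)$ by Theorem~\ref{thm:SW} and \eqref{eq:nitsche}.
Taking the supremum over $g$ gives
\begin{equation}\label{eq:KL2}
\|K(x,\cdot)\|_{L^2(\Om\setminus B_{2d}(x))}\le Ch^2\ln(d/h)\,d^{-3/2}.
\end{equation}
For $x,y\in\Om_3$, take $d=\min\{r/4,d_0/8\}$, so that $d\ge cr$. If
$d<\kappa h$, then $r\le Ch$, and \eqref{eq:K} follows from $|K|\le C/r+C/h$.
Otherwise we apply Theorem~\ref{thm:SW} to $G(\cdot,y)$ on $B_d(x)$. Its second
derivatives are bounded there by $Cd^{-3}$, and the ball is disjoint from
$B_{2d}(y)$. Thus \eqref{eq:KL2}, centered at $y$, gives \eqref{eq:K}.

The first bound in \eqref{eq:Gh} is now immediate. The second follows from the
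inverse inequality if $r\le4h$. If $r>4h$, then \eqref{eq:green} and \eqref{eq:K}
show that the nodal values of $G_h(\cdot,y)$ on an element containing $x$ differ
by at most $Ch/r^2$.

Finally, $\|K(x,\cdot)\|_{L^1(\Om)}\le Ch^2\ell_h^2$. Indeed, the ball
$B_{2\kappa h}(x)$ contributes $Ch^2$. By \eqref{eq:KL2}, each of the $O(\ell_h)$
dyadic shells around it contributes $Ch^2\ell_h$, and so does the rest of $\Om$.
This bounds the first term in \eqref{eq:Sg}. The second is bounded by interior
regularity, and the third by comparing nodal values of $S_hg$ and $Sg$.
\end{proof}

\subsection{The well index}

Let $\nu$ be a reference flux, let $\cN$ be the set of nodes in $\Om_2$, and put
\[
\psi_z:=\int\varphi_z\,d\nu,\qquad\nu_h:=\sum_{z\in\cN}\psi_z\delta_z,\qquad
\av F:=\frac1{\psi_z}\int F\varphi_z\,d\nu.
\]
If $\psi_z=0$, we set $\av\xi:=0$, and $\av U:=U(z)$ for Lipschitz data $U$. These
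conventions do not affect the method. For all bounded $F$ and all
$\omega\in\widetilde V_h$,
\begin{equation}\label{eq:lumping}
\int F\,d\nu_h=\int I_hF\,d\nu,\qquad\sum_z\psi_z\av F\,\omega(z)=\int F\omega\,d\nu.
\end{equation}
With $v_h:=1-S_h\nu=1-S_h\nu_h$, the \emph{well index} is
\begin{equation}\label{eq:index}
W_z:=\frac{\psi_z}{a_z},\qquad a_z:=v_h(z)+\av\xi.
\end{equation}
Here $a_z$ is the difference between the vessel pressure $1+\xi$ that drives
$\nu$ and the computed pressure at $z$. The approximation $u_h\in V_h$ of
\eqref{eq:prescribed} is defined by
\begin{equation}\label{eq:scheme}
(\na u_h,\na\chi)+\sum_zW_z\bigl(u_h(z)-\av U\bigr)\chi(z)=(f,\chi)
\qquad\forall\chi\in V_h.
\end{equation}

From now on we assume
\begin{equation}\label{eq:thin}
\eps(r_j)\le\eps_0\quad\text{for }0\le j\le J,\qquad h\le h_0.
\end{equation}
The number $\eps_0\le\eps_1$ is fixed in the next two proofs. It depends only on
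$\Om$, $\Om_0$, and the mesh constants, as do the constants $C$ in those proofs.
The number $h_0$ and the constants $c_H$, $C_H$ may also depend on $H$. We write
\[
A\lesssim B\qquad\text{if}\qquad A\le C_H\Lambda_h^k\,B
\]
with $C_H$ and $k$ independent of $h$, $\mu$, $\nu$, and the data.

For $0\le j\le J$, set
\[
m_j(x):=m(x,r_j),\qquad e_j:=\eps(r_j)+h^{1/2},\qquad T_j:=\sum_{i=j}^Je_i,
\]
and let $T_j:=0$ for $j>J$. Then $e^{T_0}\lesssim1$. We may assume that
$e_j\le2\eps_0$ and $e^{2C_1\eps_0}\le2^{1/4}$. Since $r_J>H/2$,
Lemma~\ref{lem:growth} gives, in $\Om_2$ and for $j\le i\le J$,
\begin{equation}\label{eq:mj}
m_j\le m_i\le e^{C_1(T_j-T_i)}m_j\le2^{(i-j)/4}m_j,\qquad
m_j\ge c_He^{-C_1T_j},\qquad m_j\ge c_Hh^{1/4}.
\end{equation}
The growth bound \eqref{eq:growth} carries over to $\nu$. Let
$0\le\eta\le1$ be a smooth cut-off function supported in $B_{16r_j}(x)$ and equal
to one on $B_{8r_j}(x)$. By \eqref{eq:vclose},
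$\int\eta\,d(\nu-\nu_*)=(v-v_*,\Delta\eta)\le Cr_jh$. Since $h\le h^{1/2}m_j$ for
small $h$, we obtain
\begin{equation}\label{eq:nugrowth}
\nu_h(B_{4r_j}(x))\le\nu(B_{8r_j}(x))\le Ce_jr_jm_j(x)
\qquad\text{for }x\in\Om_2,\ 0\le j\le J.
\end{equation}
Integrals will be split over the shells
$A_i(x):=B_{4r_i}(x)\setminus B_{2r_i}(x)$.

\begin{lemma}[Positivity]\label{lem:positive}
For $x\in\Om_2$ and $0\le j\le J$,
\begin{equation}\label{eq:positive}
v_h(x)\ge\tfrac34m_0(x),\qquad
1-\int_{|y-x|\ge2r_j}G_h(x,y)\,d\nu_h(y)\ge\tfrac34m_j(x).
\end{equation}
Consequently $W_z\ge0$, problem \eqref{eq:scheme} has a unique solution, and
\begin{equation}\label{eq:Wsum}
\sup_{\Om_2}\frac1{v_h}+\max_{z\in\cN}\frac1{a_z}+\sum_zW_z\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Take $j=0$ for the first inequality. By \eqref{eq:lumping} and \eqref{eq:Gh}, both
left-hand sides have the form $1-\int g\,d\nu$, where $|g|\le C/r_j$ on $\Sigma$
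and $g=G_h(x,\cdot)$ outside $B_{4r_j}(x)$. Let $\bar g(y)$ be the mean of
$G(\cdot,y)$ over $\partial B_{r_j}(x)$. Then $0\le\bar g\le1/r_j$, and
$\bar g=G(x,\cdot)$ outside $B_{r_j}(x)$. The number $1-\int\bar g\,d\nu$ is the
mean of $v$ over this sphere, so it differs from $m_j(x)$ by at most $h$. Using
\eqref{eq:K}, \eqref{eq:nugrowth}, and \eqref{eq:mj}, we find
\[
\Bigl|1-\int g\,d\nu-m_j(x)\Bigr|
\le h+Ce_jm_j(x)+C\sum_{i=j+1}^J\frac h{r_i}e_im_i(x)+C_Hh
\le\bigl(C\eps_0+C_Hh^{3/4}\bigr)m_j(x).
\]
The term $C_Hh$ accounts for the complement of $B_{4r_J}(x)$. This proves
\eqref{eq:positive} for small $\eps_0$ and $h_0$. Since $|\av\xi|\le h$, we also
get $a_z\ge m_0(z)/2$. Now \eqref{eq:Wsum} follows from \eqref{eq:mj} and
$\sum_z\psi_z=\nu(\Sigma)\le C$.
\end{proof}

\subsection{A Lipschitz estimate for the flux ratio}

Let $D:=\|f\|_{L^\infty(\Om)}+\|U\|_\Lip$, and define
\begin{equation}\label{eq:w}
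w(z):=\frac{\av U-u_h(z)}{a_z},\qquad z\in\cN.
\end{equation}
The discrete flux at $z$ is $\psi_zw(z)$, so \eqref{eq:scheme} says that
$u_h=S_h(f+w\nu_h)$. Inserting this and the definition of $a_z$ into \eqref{eq:w}
gives
\begin{equation}\label{eq:nystrom}
w(z)+\cC_hw(z)=b_z\qquad\text{for }z\in\cN,
\end{equation}
where
\[
\cC_hw(z):=\int G_h(z,y)\bigl(w(y)-w(z)\bigr)\,d\nu_h(y),\qquad
b_z:=\av U-S_hf(z)-\av\xi\,w(z).
\]
With $M:=\max_\cN|w|$, we infer from \eqref{eq:Sg} and \eqref{eq:reference} that
\begin{equation}\label{eq:b}
|b_z-(U-Sf)(z)|\le Ch(D+M).
\end{equation}

\begin{theorem}\label{thm:lipschitz}
The nodal values \eqref{eq:w} extend to a function $w\in\widetilde V_h$ with
$\|w\|_\Lip\lesssim D$.
\end{theorem}

\begin{proof}
Let $\lambda\ge1$ be a constant to be chosen, and put
$\Theta_j:=e^{(C_1+\lambda)T_j}$. This sequence is nonincreasing. We will take
$\eps_0$ so small that $\Theta_j\le2^{1/4}\Theta_{j+1}$, and then
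\begin{equation}\label{eq:theta}
r_i\Theta_i\le2^{-3(j-i)/4}\,r_j\Theta_j\qquad\text{for }i\le j.
\end{equation}
Let $X$ be the smallest number such that
\[
|w(x)-w(x')|\le Xr_j\Theta_j
\qquad\text{for all }j\ge0\text{ and }x,x'\in\cN\text{ with }|x-x'|\le r_j.
\]
It is finite because $\cN$ is finite. We first show that $X\le C_H(D+M)$.

For $j>J$ we have $|w(x)-w(x')|\le2M\le C_HMr_j$. Let $j\le J$ and
$|x-x'|\le r_j$, and set $B:=B_{2r_j}(x)$. Subtracting the equations
\eqref{eq:nystrom} at $x$ and $x'$, we obtain
\begin{equation}\label{eq:difference}
\begin{aligned}
&\Bigl(1-\int_{B^c}G_h(x,y)\,d\nu_h(y)\Bigr)\bigl(w(x)-w(x')\bigr)=b_x-b_{x'}\\
&\qquad-\int_BG_h(x,y)\bigl(w(y)-w(x)\bigr)\,d\nu_h(y)
+\int_BG_h(x',y)\bigl(w(y)-w(x')\bigr)\,d\nu_h(y)\\
&\qquad-\int_{B^c}\bigl(G_h(x,y)-G_h(x',y)\bigr)\bigl(w(y)-w(x')\bigr)\,d\nu_h(y).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:positive}, the factor on the left is at least $\frac34m_j(x)$.
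By \eqref{eq:b}, $|b_x-b_{x'}|\le Cr_j(D+M)$.

For the integrals over $B$, let $z$ be $x$ or $x'$. The ball $B$ is covered by
$B_{4r_0}(z)$ and the shells $A_i(z)$ with $1\le i\le j$. On the piece with index
$i$ we have $|G_h(z,y)|\le C/r_i$ and $|w(y)-w(z)|\le4Xr_i\Theta_i$. Also
$m_i(z)\le m_j(z)\le12m_j(x)$. By \eqref{eq:nugrowth} and \eqref{eq:theta}, each
of the two integrals is bounded by
\[
CX\sum_{i=0}^je_i\,m_i(z)\,r_i\Theta_i\le C\eps_0\,X\,m_j(x)\,r_j\Theta_j.
\]

For the last integral, let $y\in A_i(x)$ with $j\le i\le J$. The segment from $x$
to $x'$ lies in $\Om_2$ and has distance at least $r_i$ from $y$. Hence
\[
|G_h(x,y)-G_h(x',y)|\le Cr_jr_i^{-2},\qquad|w(y)-w(x')|\le8Xr_i\Theta_i.
\]
By \eqref{eq:nugrowth} and \eqref{eq:mj}, these shells contribute at most
\[
CXr_j\sum_{i=j}^Je_i\,m_i(x)\,\Theta_i
\le CX\,m_j(x)\,r_j\Theta_j\sum_{i=j}^Je_i\,e^{-\lambda(T_j-T_i)}.
\]
With $t_i:=T_j-T_i$ we have $e_i=t_{i+1}-t_i$ and $e^{\lambda e_i}\le2$. The last
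sum is therefore at most $2\int_0^\infty e^{-\lambda t}\,dt=2/\lambda$. The
remaining region $|y-x|\ge4r_J$ contributes at most $C_Hr_jM$.

We divide \eqref{eq:difference} by $m_j(x)r_j\Theta_j$ and use
$m_j\Theta_j\ge c_H$. The result is
\[
X\le C_2\bigl(\eps_0+\lambda^{-1}\bigr)X+C_H(D+M),
\]
where $C_2\ge1$ is independent of $\lambda$, $\eps_0$, and $H$. Choose
$\lambda=4C_2$, and then $\eps_0\le1/(4C_2)$ small enough for \eqref{eq:theta}.
This gives $X\le C_H(D+M)$.

It remains to bound $M$. The function $u_h$ minimizes the energy associated with
\eqref{eq:scheme}. Comparison with zero and \eqref{eq:Wsum} give
$\|\na u_h\|\lesssim D$. By \eqref{eq:theta}, $r_n\Theta_n\le C_Hr_n^{3/4}$ for
$n\le J$. For small $h$ we can thus choose $n$ with $r_n\ge c_H$ and
$Xr_n\Theta_n\le\frac12(D+M)$. Let $x\in\cN$. Since $\Om_2$ is convex, the set
$B_{r_n}(x)\cap\Om_2$ contains a ball of radius $c_H$, and hence at least
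$c_Hh^{-3}$ nodes. As $h^3\sum_z|u_h(z)|^2\le C\|u_h\|^2$, one of these nodes, say
$x'$, satisfies $|u_h(x')|\lesssim D$. Then $|w(x')|\lesssim D$ by
\eqref{eq:Wsum}, while
\[
|w(x)|\le\tfrac12(D+M)+|w(x')|.
\]
Therefore $M\lesssim D$ and $X\lesssim D$.

Distinct nodes are at least $ch$ apart, and $\Theta_j\le\Theta_0\lesssim1$. So
$\|w\|_\Lip\lesssim D$ on $\cN$. We extend $w$ to $\R^3$ and take the nodal
interpolant.
\end{proof}

\subsection{Residual estimates}

With $w$ from Theorem~\ref{thm:lipschitz}, we define the approximate flux
$\sigma_h:=w\nu$. We now show that it is the exact flux for slightly perturbed
data. Set
\[
\cC w(x):=\int G(x,y)\bigl(w(y)-w(x)\bigr)\,d\nu(y),\qquad
\rho_0:=U-Sf-w-\cC w,\qquad\rho:=\rho_0-\xi w.
\]
The function $\rho_0$ is defined in $\Om$, and $\rho$ on $\Sigma$. By the
definition of $\xi$, we have $U-Sf-\rho=\vartheta w+S\sigma_h$ on $\Sigma$. This
means that $-\Delta S\sigma_h=(U-Sf-\rho-S\sigma_h)\mu$, and so
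\begin{equation}\label{eq:perturbed}
S\sigma_h=\cP(U-Sf-\rho),\qquad\int\Psi\,d\sigma_h=N(U-Sf-\rho,\Psi)
\quad\forall\Psi\in L^2(\mu).
\end{equation}

\begin{lemma}[First-order residual bounds]\label{lem:res1}
We have $\|\rho_0\|_{L^\infty(\Om_1)}+\|\rho\|_{L^\infty(\mu)}+|\rho|_N\lesssim hD$.
\end{lemma}

\begin{proof}
Let $L:=\|w\|_\Lip\lesssim D$. For $y\in\Sigma$, the function
$x\mapsto G(x,y)(w(y)-w(x))$ is bounded by $CL$ in $\Om_2$, and its gradient is
bounded by $CL/|x-y|$. By \eqref{eq:potential}, $\cC w$ is Lipschitz in $\Om_2$
with constant $CL$. Hence $|\na\rho_0|\lesssim D$ in $\Om_2$.

For $z\in\cN$, let $g:=G_h(z,\cdot)(w-w(z))$. By \eqref{eq:lumping},
\[
\cC_hw(z)-\cC w(z)=\int(I_hg-g)\,d\nu-\int K(z,y)\bigl(w(y)-w(z)\bigr)\,d\nu(y).
\]
By \eqref{eq:product} and Lemma~\ref{lem:kernel}, both integrands are bounded by
$ChL/|z-y|$. Together with \eqref{eq:potential}, \eqref{eq:nystrom}, and
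\eqref{eq:b}, this gives $|\rho_0(z)|\lesssim hD$. The gradient bound extends this
estimate to all of $\Om_1$, and the bound for $\|\rho\|_{L^\infty(\mu)}$ follows.

To estimate $|\rho_0|_N$, fix $\eta\in C_c^\infty(\Om_1)$ with $\eta=1$ on
$\Om_0$, and insert
\[
\phi:=\eta\rho_0\,\frac{v_h-v_*}{v_h}
\]
into \eqref{eq:Nnorm}. On $\Sigma$ we have $\rho_0-\phi=\rho_0v_*/v_h$. Thus
$\int(\rho_0-\phi)^2\,d\mu\lesssim h^2D^2$ by \eqref{eq:vstar} and
\eqref{eq:Wsum}. Moreover, $\|\na v_h\|\le\|\na v\|\le C$, and
$\|v_h-v_*\|\le Ch$ by \eqref{eq:nitsche} and \eqref{eq:vclose}. Therefore
\[
\|\na\phi\|\lesssim D\,\|v_h-v_*\|+hD\bigl(\|\na v_*\|+\|\na v_h\|\bigr)\lesssim hD.
\]
Finally, the test function $w\,\cP\xi$ shows that
$|\xi w|_N\le CL|\xi|_N\lesssim hD$.
\end{proof}

\begin{lemma}[Second-order residual bound]\label{lem:res2}
For every Lipschitz function $\Psi$,
\[
|N(\rho,\Psi)|\lesssim h^2\ell_h^2\,D\,\|\Psi\|_\Lip.
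\]
\end{lemma}

\begin{proof}
Assume $\|\Psi\|_\Lip=1$. Apply the construction above to the data $U=\Psi$ and
$f=0$, and call the resulting ratio and residual $\omega$ and $\rho'$. Then
$\omega\in\widetilde V_h$, $\|\omega\|_\Lip\lesssim1$, and $|\rho'|_N\lesssim h$.
By \eqref{eq:perturbed},
\[
N(\Psi,\rho)=\int\omega\rho\,d\nu+N(\rho',\rho),
\]
and $|N(\rho',\rho)|\lesssim h^2D$ by Lemma~\ref{lem:res1}.

To treat the integral, multiply \eqref{eq:nystrom} by $\psi_z\omega(z)$, sum over
$z$, and subtract. The terms containing $U$ cancel by \eqref{eq:lumping}. We
symmetrize the double integrals, writing
\[
Q(x,y):=\bigl(\omega(x)-\omega(y)\bigr)\bigl(w(x)-w(y)\bigr).
\]
This gives
\begin{equation}\label{eq:weakres}
\begin{aligned}
\int\omega\rho\,d\nu
={}&\int\bigl(I_h(\omega S_hf)-\omega Sf\bigr)\,d\nu
+\int(1+\xi)\bigl(I_h(\omega w)-\omega w\bigr)\,d\nu\\
&+\frac12\iint KQ\,d\nu\,d\nu
+\frac12\iint\bigl(G_hQ-I_h^xI_h^y(G_hQ)\bigr)\,d\nu\,d\nu,
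\end{aligned}
\end{equation}
where $I_h^x$ and $I_h^y$ interpolate in the indicated variable. By
\eqref{eq:product} and \eqref{eq:Sg}, the first two terms are
$\lesssim h^2\ell_h^2D$.

Let $r=|x-y|$. Since $|Q|\lesssim Dr^2$, estimate \eqref{eq:K} gives
$|KQ|\lesssim Dh^2\ell_h/r$. For fixed $y$, the function $G_hQ$ is a product of
three affine functions of $x$ on each element. By \eqref{eq:Gh}, its second
derivatives are
\[
\lesssim D\bigl(|G_h|+r\,|\na_xG_h|\bigr)\lesssim\frac D{r+h}.
\]
The same holds with $x$ and $y$ interchanged. Interpolation forms convex
combinations of nodal values, and $r+h$ varies by a bounded factor on a product
of two elements. Thus the last integrand in \eqref{eq:weakres} is
$\lesssim Dh^2/r$. Since $\iint r^{-1}\,d\nu\,d\nu\le C$ by \eqref{eq:potential},
the lemma follows.
\end{proof}

\subsection{Error estimates for prescribed pressure}

\begin{theorem}\label{thm:main}
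Let $\mu$ be an exchange measure satisfying \eqref{eq:thin}, and let $\nu$ be a
reference flux. Let $u$ and $u_h$ solve \eqref{eq:prescribed} and
\eqref{eq:scheme}, and put $D=\|f\|_{L^\infty(\Om)}+\|U\|_\Lip$. Then, for every
Lipschitz function $\Psi$ and every $x\in\Om_0\setminus\Sigma$,
\begin{subequations}\label{eq:errors}
\begin{align}
\Bigl|\int\Psi\,d(\sigma-\sigma_h)\Bigr|&\lesssim h^2\ell_h^2\,D\,\|\Psi\|_\Lip,\label{eq:err-flux}\\
\|u-u_h\|_{L^1(\Om)}+\dist(x,\Sigma)^2\,|(u-u_h)(x)|&\lesssim h^2\ell_h^2\,D,\label{eq:err-L1}\\
\|u-u_h\|_{L^2(\Om)}+\|u-(U-vw)\|_{L^\infty(\Om_0)}&\lesssim hD.\label{eq:err-L2}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
By \eqref{eq:flux} and \eqref{eq:perturbed},
$\int\Psi\,d(\sigma-\sigma_h)=N(\rho,\Psi)$ and $S(\sigma-\sigma_h)=\cP\rho$.
Lemma~\ref{lem:res2} gives \eqref{eq:err-flux}, and Lemma~\ref{lem:res1} with
\eqref{eq:maxprinciple} gives
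\begin{equation}\label{eq:err-energy}
\|\na S(\sigma-\sigma_h)\|+\|S(\sigma-\sigma_h)\|_{L^\infty(\Om)}\lesssim hD.
\end{equation}
The rest of the proof uses $\sigma$ only through these two estimates and the
identity $u=S(f+\sigma)$.

Recall that $u_h=S_h(f+w\nu_h)$. For $g\in L^\infty(\Om)$ we therefore have
\begin{align*}
(u-u_h,g)={}&(f,Sg-S_hg)+\int Sg\,d(\sigma-\sigma_h)\\
&+\int w\,(Sg-S_hg)\,d\nu+\int\bigl(wS_hg-I_h(wS_hg)\bigr)\,d\nu.
\end{align*}
By \eqref{eq:nitsche}, \eqref{eq:err-flux}, \eqref{eq:Sg}, and \eqref{eq:product},
each term is $\lesssim h^2\ell_h^2D\|g\|_{L^\infty(\Om)}$. This proves the $L^1$
estimate.

The same identity holds with $g=\delta_x$. Its first term is then
$(Sf-S_hf)(x)$, which is bounded by \eqref{eq:Sg}. Let $d=\dist(x,\Sigma)$. The
restriction of $G(x,\cdot)$ to $\Sigma$ has Lipschitz norm at most $Cd^{-2}$. For
$y\in\Sigma$, Lemma~\ref{lem:kernel} gives
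$|K(x,y)|\le Ch^2\ell_hd^{-2}/|x-y|$ and $|\na_yG_h(x,y)|\le Cd^{-2}$. With
\eqref{eq:potential}, these bounds handle the other three terms and complete the
proof of \eqref{eq:err-L1}.

For the $L^2$ estimate, write
\[
u-u_h=S(\sigma-\sigma_h)+(S-S_h)(f+\sigma_h)+\zeta,\qquad\zeta:=S_h(w\nu-w\nu_h).
\]
The first term is covered by \eqref{eq:err-energy}. The second is covered by
\eqref{eq:nitsche}, since $G\ge0$ implies
$\|\na S\sigma_h\|\le\|w\|_\Lip\|\na v\|\lesssim D$. By \eqref{eq:potential} we
have $\sum_\tau\nu(\tau)^2\le Ch$, and hence
\[
\|\na\zeta\|^2=\int\bigl(w\zeta-I_h(w\zeta)\bigr)\,d\nu
\lesssim h^2D\sum_\tau\nu(\tau)\,h^{-3/2}\|\na\zeta\|_{L^2(\tau)}
\lesssim hD\,\|\na\zeta\|.
\]
Finally, the definition of $\rho_0$ gives $S(f+\sigma_h)=U-vw-\rho_0$. Thus
$u-(U-vw)=S(\sigma-\sigma_h)-\rho_0$, which is $\lesssim hD$ in $\Om_0$.
\end{proof}

For the perforations of Remark~\ref{rem:holes}, the factor $\Lambda_h$ is bounded,
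so \eqref{eq:errors} holds with constants independent of the number and the
positions of the holes.

\subsection{Error estimates for the coupled state equation}

Let $\gamma$ be a network, let $d_\gamma\le R$ on $\Sigma$, and let $\pi$ satisfy
\eqref{eq:pi}. Take $H=\min\{d_0/40,\diam\gamma\}$. By Lemma~\ref{lem:network},
there is a $c_0\in(0,1/4]$ such that $R\le c_0h$ implies the first condition in
\eqref{eq:thin}, whatever $\mu$ is. Constants may now also depend on $\gamma$,
$\gamma_D$, and $C_\pi$, and
\begin{equation}\label{eq:lesssim}
A\lesssim B\qquad\text{implies}\qquad A\le C\Bigl(1+\frac{\ell_h}{\ln(h/R)}\Bigr)^kB.
\end{equation}

Let $Y$ be the space of continuous functions on $\gamma$ that belong to $H^1$ on
each edge and vanish on $\gamma_D$. Divide the edges into intervals of length at
most $h$, and let $Y_h\subset Y$ consist of the functions that are affine in
arclength on each interval. Write $E\Phi:=\Phi\circ\pi$, and let
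$\langle\cdot,\cdot\rangle_\gamma$ be the inner product of $L^2(\gamma)$. The weak
solution $(u,p)\in H^1_0(\Om)\times Y$ of \eqref{eq:system} satisfies
\begin{equation}\label{eq:coupled}
(\na u,\na\phi)+\langle p',\Phi'\rangle_\gamma+\int(u-Ep)(\phi-E\Phi)\,d\mu
=(f,\phi)+\langle q,\Phi\rangle_\gamma
\end{equation}
for all $(\phi,\Phi)\in H^1_0(\Om)\times Y$. Its approximation
$(u_h,p_h)\in V_h\times Y_h$ satisfies
\begin{equation}\label{eq:coupled-h}
(\na u_h,\na\chi)+\langle p_h',\Phi'\rangle_\gamma
+\sum_zW_z\bigl(u_h(z)-\av{Ep_h}\bigr)\bigl(\chi(z)-\av{E\Phi}\bigr)
=(f,\chi)+\langle q,\Phi\rangle_\gamma
\end{equation}
for all $(\chi,\Phi)\in V_h\times Y_h$. Both problems are symmetric and coercive.
The function $u_h$ solves \eqref{eq:scheme} with $U=Ep_h$, and this defines $w$,
$\sigma_h$, and $\rho$. The exact flux is now $\sigma:=(Ep-u)\mu$.

\begin{theorem}\label{thm:coupled}
Let $h\le h_0$ and $R\le c_0h$, let $\nu$ be a reference flux, and put
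$D:=\|f\|_{L^\infty(\Om)}+\|q\|_{L^2(\gamma)}$. Then the solutions of
\eqref{eq:coupled} and \eqref{eq:coupled-h} satisfy
\[
\|p'-p_h'\|_{L^2(\gamma)}\lesssim hD,\qquad
\|p-p_h\|_{L^2(\gamma)}\lesssim h^2\ell_h^2\,D,
\]
as well as all the estimates \eqref{eq:errors}, with $U=Ep_h$ in
\eqref{eq:err-L2}.
\end{theorem}

\begin{proof}
For the duality argument we need slightly more general data. We replace $Ep$ and
$Ep_h$ by $U_0+Ep$ and $U:=U_0+Ep_h$, where $U_0$ is a given Lipschitz function,
and we add $\|U_0\|_\Lip$ to $D$.

We first bound the Lipschitz norm of $U$. Comparing the discrete energy of
$(u_h,p_h)$ with that of zero and using \eqref{eq:Wsum}, we get
\[
\|p_h'\|_{L^2(\gamma)}^2+\sum_zW_z\bigl(u_h(z)-\av U\bigr)^2\lesssim D^2.
\]
The Cauchy--Schwarz inequality and \eqref{eq:Wsum} then give
\[
|\sigma_h|(\Sigma)\le\sum_z\psi_z|w(z)|=\sum_zW_z\,\bigl|u_h(z)-\av U\bigr|\lesssim D.
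\]
By \eqref{eq:coupled-h} and \eqref{eq:lumping}, the functional
\[
\mathcal R(\Phi):=\langle q,\Phi\rangle_\gamma-\langle p_h',\Phi'\rangle_\gamma-\int E\Phi\,d\sigma_h
\]
vanishes on $Y_h$. Testing with hat functions shows that the total variation of
$p_h'$ inside an edge is at most $\|q\|_{L^1(\gamma)}+|\sigma_h|(\Sigma)$. Hence
$\|p_h'\|_{L^\infty(\gamma)}\lesssim D$, and $\|U\|_\Lip\lesssim D$ by
\eqref{eq:pi}. Theorem~\ref{thm:lipschitz} and Lemmas~\ref{lem:res1}
and~\ref{lem:res2} therefore hold with the present $D$.

Next we estimate $\mathcal R$. For $\Phi\in Y$, let $\Phi_0$ be the difference
between $\Phi$ and its interpolant in $Y_h$. Then
$\mathcal R(\Phi)=\mathcal R(\Phi_0)$ and $\langle p_h',\Phi_0'\rangle_\gamma=0$. On
each open interval $I$ of the partition, $|\Phi_0|\le h^{1/2}\|\Phi'\|_{L^2(I)}$.
The sets $\pi^{-1}(I)$ are disjoint and have diameter at most $Ch$, so
$\sum_I\nu(\pi^{-1}(I))^2\le Ch$ by \eqref{eq:potential}. Consequently,
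\begin{equation}\label{eq:R}
|\mathcal R(\Phi)|\lesssim hD\|\Phi'\|_{L^2(\gamma)}
+h^{1/2}D\sum_I\nu(\pi^{-1}(I))\,\|\Phi'\|_{L^2(I)}
\lesssim hD\,\|\Phi'\|_{L^2(\gamma)}.
\end{equation}

Let $e:=p-p_h$. From \eqref{eq:flux} and \eqref{eq:perturbed} we obtain
\begin{equation}\label{eq:fluxdiff}
S(\sigma-\sigma_h)=\cP(Ee+\rho),\qquad\int\Psi\,d(\sigma-\sigma_h)=N(Ee+\rho,\Psi).
\end{equation}
Equation \eqref{eq:coupled} with $\phi=0$ thus becomes
\begin{equation}\label{eq:erroreq}
\langle e',\Phi'\rangle_\gamma+N(Ee+\rho,E\Phi)=\mathcal R(\Phi)\qquad\forall\Phi\in Y.
\end{equation}
Taking $\Phi=e$ and using \eqref{eq:R} and Lemma~\ref{lem:res1}, we find
\begin{equation}\label{eq:energy-e}
\|e'\|_{L^2(\gamma)}+|Ee|_N\lesssim hD.
\end{equation}
In particular $\|e\|_{L^\infty(\gamma)}\lesssim hD$, and \eqref{eq:err-energy}
follows from \eqref{eq:fluxdiff}.

Now let $\|\Psi\|_\Lip+\|g\|_{L^2(\gamma)}\le1$. Let $y\in Y$ and $y_h\in Y_h$ be
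the exact and discrete vessel pressures for the data $f=0$, $U_0=\Psi$, $q=g$.
By \eqref{eq:flux},
\[
\langle y',\Phi'\rangle_\gamma+N(\Psi+Ey,E\Phi)=\langle g,\Phi\rangle_\gamma
\qquad\forall\Phi\in Y.
\]
Take $\Phi=e$ here and $\Phi=y$ in \eqref{eq:erroreq}. Using
\eqref{eq:fluxdiff} and $\mathcal R(y_h)=0$, we arrive at
\[
\int\Psi\,d(\sigma-\sigma_h)-\langle g,e\rangle_\gamma
=N(\rho,\Psi+Ey_h)+N\bigl(\rho,E(y-y_h)\bigr)-\mathcal R(y-y_h).
\]
The first part of the proof gives $\|\Psi+Ey_h\|_\Lip\lesssim1$. By
Lemma~\ref{lem:res2}, the first term on the right is $\lesssim h^2\ell_h^2D$. The
other two are $\lesssim h^2D$ by Lemma~\ref{lem:res1}, \eqref{eq:R}, and
\eqref{eq:energy-e} applied to $y-y_h$. The choice $\Psi=0$ gives the
$L^2(\gamma)$ estimate, and the choice $g=0$ gives \eqref{eq:err-flux}. Estimates
\eqref{eq:err-L1} and \eqref{eq:err-L2} follow from \eqref{eq:err-flux} and
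\eqref{eq:err-energy} as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Infinite permeability]\label{rem:dirichlet}
Let $\mu=\beta\mu_0$ and $\nu=\nu_*$, and let $\beta\to\infty$ with $h$ fixed.
Then \eqref{eq:coupled} is a penalty method, and $(u,p)$ converges in
$H^1_0(\Om)\times Y$ to the solution under the constraint $u=Ep$ on the wall.
Likewise $v_*$ converges in $H^1(\Om)$, so the bounded measures $\nu_*$ converge
weakly. The numbers $a_z$ are bounded below independently of $\beta$. Hence the
bilinear form in \eqref{eq:coupled-h} converges to the one built from the
limiting flux. Our bounds for $u-u_h$ and $p-p_h$ do not depend on $\beta$, so
they also hold for this Dirichlet coupling.
\end{remark}

\section{Variational control discretization}\label{sec:control}

For $f=0$, write $Bq:=u$ and $B_hq:=u_h$ for the solutions of \eqref{eq:coupled}
and \eqref{eq:coupled-h}. The well indices do not depend on $q$, so one
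calibration serves for all state and adjoint solves. The reduced functional of
\eqref{eq:ocp} is
\[
j(q):=\frac12\|Bq-u_d\|^2+\frac\alpha2\|q\|_{L^2(\gamma)}^2,
\]
and $j_h$ is defined in the same way with $B_h$. Both are continuous and strongly
convex. They have unique minimizers $\bar q$ and $\bar q_h$ in $Q_{\rm ad}$, which
satisfy
\begin{equation}\label{eq:VI}
j'(\bar q)(q-\bar q)\ge0,\qquad j_h'(\bar q_h)(q-\bar q_h)\ge0
\qquad\forall q\in Q_{\rm ad}.
\end{equation}

\begin{theorem}\label{thm:control}
Under the assumptions of Theorem~\ref{thm:coupled},
\[
\alpha\|\bar q-\bar q_h\|_{L^2(\gamma)}
\le Ch^2\ell_h^2\Bigl(1+\frac{\ell_h}{\ln(h/R)}\Bigr)^k
\bigl(\|\bar q\|_{L^2(\gamma)}+\|u_d\|_{L^\infty(\Om)}\bigr),
\]
where $C$ and $k$ are independent of $h$, $R$, $\mu$, $\alpha$, and $Q_{\rm ad}$.
\end{theorem}

\begin{proof}
Put $g:=\bar q-\bar q_h$. Strong convexity of $j_h$ and \eqref{eq:VI} give
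\[
\alpha\|g\|_{L^2(\gamma)}^2\le j_h'(\bar q)g-j_h'(\bar q_h)g\le j_h'(\bar q)g-j'(\bar q)g.
\]
With $Z:=B-B_h$, the right-hand side equals
\[
-(B\bar q-u_d,Zg)-(Z\bar q,Bg)+(Z\bar q,Zg).
\]
For any $q\in L^2(\gamma)$ we have $Bq=\cP Ep$. By \eqref{eq:maxprinciple} and the
energy estimate for \eqref{eq:coupled},
\[
\|Bq\|_{L^\infty(\Om)}\le\|p\|_{L^\infty(\gamma)}\le C\|q\|_{L^2(\gamma)}.
\]
Theorem~\ref{thm:coupled} gives
$\|Zq\|_{L^1(\Om)}\lesssim h^2\ell_h^2\|q\|_{L^2(\gamma)}$ and
$\|Zq\|\lesssim h\|q\|_{L^2(\gamma)}$. We use the $L^1$ bound in the first two
terms and the $L^2$ bound in the third. The claim follows from
\eqref{eq:lesssim}.
\end{proof}

\section{An example for the uncorrected discretization}\label{sec:example}

The failure of standard elements near unresolved holes is known as locking; see
\cite{ChC} for the planar case. We quantify it in the present setting. Let
$\gamma$ be a segment, let $\Sigma$ be the lateral surface of the cylinder of
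radius $R$ around it, and let
$\mu=(2\pi R)^{-1}\mathcal H^2\llcorner\Sigma$. Take $f=0$ and $U=1$ in
\eqref{eq:prescribed}. The logarithmic cut-off function from the proof of
Lemma~\ref{lem:network}, with $r=H$, shows that the total flux satisfies
\[
\sigma(\Sigma)=|1|_N^2\le\frac C{\ln(H/R)}.
\]
The standard Galerkin solution $\hat u_h\in V_h$ has the total flux
\[
\hat\sigma:=\int(1-\hat u_h)\,d\mu=\|\na\hat u_h\|^2+\int(1-\hat u_h)^2\,d\mu.
\]
Since $\mu(B_r)\le2r$, estimate \eqref{eq:Gh} gives
$\|\na S_h\mu\|^2=\iint G_h\,d\mu\,d\mu\le C\ell_h$. Therefore
\[
\mathcal H^1(\gamma)=\mu(\Sigma)=\int(1-\hat u_h)\,d\mu+(\na S_h\mu,\na\hat u_h)
\le C\ell_h^{1/2}\,\hat\sigma^{1/2},
\]
and $\hat\sigma\ge c/\ell_h$. If $R\le h^n$ with a sufficiently large fixed $n$,
it follows that
\[
|\sigma(\Sigma)-\hat\sigma|\ge\frac c{2\ell_h},\qquad\text{whereas}\qquad
|\sigma(\Sigma)-\sigma_h(\Sigma)|\le Ch^2\ell_h^2
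\]
by Theorem~\ref{thm:main}.

\section{Appendix: Proofs of the capacity estimates}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
The set $\gamma\cap B_r(x)$ lies within path distance $2C_\gamma r$ of any of its
points, so its length is at most $Cr$. By connectedness, $\gamma\cap B_{t/2}(y)$
has length at least $t/2$ for $y\in\gamma$ and $t\le\diam\gamma$. For
$t\le r\le H$, a maximal $t$-separated subset of $\gamma\cap B_{3r}(x)$ therefore
has at most $Cr/t$ points. The balls of radius $2t$ around them cover
$B_{2r}(x)\cap\{d_\gamma<t\}$, so this set has volume at most $Crt^2$.

Let $\lambda:=\ln(r/R)\ge1$ and
\[
\theta:=\min\bigl\{1,\lambda^{-1}\ln^+(r/d_\gamma)\bigr\}.
\]
Then $\theta=1$ on $\Sigma$. On the layer $2^{-i-1}r\le d_\gamma<2^{-i}r$ we have
$\theta\le(i+1)/\lambda$ and $|\na\theta|\le2^{i+1}/(r\lambda)$. The gradient
vanishes on all but $C\lambda$ layers. Summing over $i\ge0$ gives
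\[
\int_{B_{2r}(x)}\bigl(|\na\theta|^2+r^{-2}\theta^2\bigr)\,dy\le\frac{Cr}\lambda.
\]
Multiplying $\theta$ by a cut-off function for $B_r(x)$ in $B_{2r}(x)$, we obtain
$\eps(r)\le C/\lambda$. Finally,
\[
\sum_{j=0}^J\frac1{\ln(h/R)+j\ln2}\le C+C\ln\Bigl(1+\frac J{\ln(h/R)}\Bigr),
\]
and $J\le C\ell_h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Fix $x\in\overline\Om_2$, and let $\hat v$ be the harmonic function in $B_{2r}(x)$
with the boundary values of $v_*$. Then $0\le v_*\le\hat v$ and
$\hat v(x)=m(x,2r)$. Poisson's formula gives $\hat v\le6m(x,2r)$ on
$\overline{B_r(x)}$. In particular,
\begin{equation}\label{eq:app1}
m(y,r)\le\hat v(y)\le6\,m(x,2r)\qquad\text{for }|x-y|\le r.
\end{equation}
Let $\zeta$ be the minimizer in the definition of $\capa_\mu(x,r)$. It satisfies
$0\le\zeta\le1$ and
\[
(\na\zeta,\na\phi)=\int_{B_r(x)}(1-\zeta)\phi\,d\mu\qquad\forall\phi\in H^1_0(B_{2r}(x)).
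\]
The choice $\phi=\zeta$ shows that $\capa_\mu(x,r)=\int_{B_r(x)}(1-\zeta)\,d\mu$.
The choice $\phi=\hat v-v_*$ gives
\[
\int_{B_r(x)}(1-\zeta)(\hat v-v_*)\,d\mu=-(\na\zeta,\na v_*)
=\int\zeta v_*\,d\mu\ge\int_{B_r(x)}\zeta v_*\,d\mu.
\]
Rearranging, we find
\begin{equation}\label{eq:app2}
\nu_*(B_r(x))\le\int_{B_r(x)}(1-\zeta)\,\hat v\,d\mu\le6\,\eps(r)\,r\,m(x,2r).
\end{equation}

Suppose for the moment that
\begin{equation}\label{eq:app3}
m(\cdot,2r)\le2\,m(\cdot,r)\qquad\text{on }\overline\Om_2.
\end{equation}
Then \eqref{eq:app1} gives \eqref{eq:harnack}, which can be iterated along segments
in the convex set $\overline\Om_2$. Cover $\Sigma\cap B_{16r}(x)$ by a bounded
number of balls of radius $r$ centered in this set. Applying \eqref{eq:app2},
\eqref{eq:app3}, and \eqref{eq:harnack} to each of them yields \eqref{eq:growth}.
Then \eqref{eq:means} yields \eqref{eq:doubling}. By the maximum principle,
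$1-v_*$ is bounded above by the capacitary potential of $\overline\Om_0$ in $\Om$.
Hence $m(\cdot,r)\ge v_*\ge c>0$ on $\partial\Om_2$, and iteration of
\eqref{eq:harnack} gives \eqref{eq:lower}.

It remains to prove \eqref{eq:app3}, with $\eps_1:=1/(2C_1)$. Replace $\mu$ by
$t\mu$ for $0\le t\le1$; this does not increase $\eps(r)$. The corresponding
function $v_*$ depends continuously on $t$ in $H^1(\Om)$. By the trace theorem,
its means over spheres of radius $r$ and $2r$ are continuous in $t$, uniformly in
$x\in\overline\Om_2$. The set of $t$ for which \eqref{eq:app3} holds is therefore
closed, and it contains $t=0$. For $t$ in this set, \eqref{eq:doubling} and
\eqref{eq:lower} show that $m(\cdot,2r)\le\frac32m(\cdot,r)$ and that $m(\cdot,r)$
has a positive lower bound. So the set is also open in $[0,1]$, and it contains
$t=1$.
\end{proof}

\end{document}
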